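\documentclass[12pt]{amsart}
\usepackage[hmargin=1in,vmargin=1.25in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}{Claim}
\newtheorem{fthm}{Theorem}
\newtheorem{fcor}[fthm]{Corollary}
\renewcommand{\thefthm}{\Alph{fthm}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\DeclareMathOperator{\gch}{gch}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\gn}{\mathfrak n}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\bN}{\mathbf N}
\newcommand{\bv}{\mathbf v}
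\newcommand{\one}{\mathbf 1}
\newcommand{\Par}{\mathtt{Par}}
\newcommand{\sW}{\mathsf W}
\newcommand{\sA}{\mathsf A}
\newcommand{\sC}{\mathsf C}
\newcommand{\hH}{\widehat H}

\begin{document}
\title[Dual pre-canonical bases]{Dual pre-canonical bases, Catalan functions,\\ and affine Demazure modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the conjecture of Arias, Plaza, and Sagurie that the dual of every pre-canonical basis of type $A$ consists of explicit Catalan functions. Apart from the two classical endpoints, this was known only for the second basis. We deduce it from a closed formula for a Hall pairing, which extends Lascoux's atomic decomposition of Hall--Littlewood functions from level one to all levels.

We also categorify these bases. After conjugating partitions, the dual of the $(k+1)$-st pre-canonical basis consists of the graded characters of the $\mathfrak{sl}_d$-stable affine Demazure modules of level $k$, each taken modulo the smaller ones that it contains.

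The proofs adapt the Pieri d\'evissage and the module-theoretic treatment of Catalan functions in Kato's categorification of $k$-Schur functions.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The Kostka--Foulkes polynomials express Schur polynomials in terms of Hall--Littlewood polynomials. Their positivity is refined by the atomic decomposition, stated by Lascoux~\cite{Las91} and proved by Shimozono~\cite{Shi01}; see also~\cite{LL21}. Libedinsky, Patimo, and Plaza~\cite{LPP22} made this decomposition the first step of a longer interpolation. Their \emph{pre-canonical bases} $\bN^{(1)},\ldots,\bN^{(n)}$ of the symmetric polynomials in $n$ variables begin with the Hall--Littlewood basis, continue with the atomic basis, and end with the Schur basis. They conjectured that each of these bases expands positively in the preceding one, and this was recently proved by Plaza and Sagurie~\cite{PS26}.

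Catalan functions, introduced by Chen and Haiman~\cite{Che10} and by Panyushev~\cite{Pan10}, interpolate between the duals of the same two endpoints. They include the $k$-Schur functions~\cite{BMPS}, and their Schur coefficients count katabolizable tableaux~\cite{BMP}. Kato~\cite{Kat23,Kat25} realized them as characters of modules over current algebras, and lifted the Pieri and straightening rules of $k$-Schur functions to these modules.

Arias, Plaza, and Sagurie~\cite[Conjecture~A]{APS} conjectured that the dual of every pre-canonical basis is a family of Catalan functions. They proved this for $\bN^{(2)}$, and checked the other intermediate bases by computer for $n\le10$ in bounded degrees. In this paper we prove their conjecture, and we identify the modules whose characters form the dual bases.

Let us fix notation for the statements. Let $\Par(n)$ be the set of partitions with at most $n$ parts, padded with zeros. For $k\ge1$, put
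\[
\Delta^{\ge k}:=\{(i,j)\mid 1\le i<j\le n,\ j-i\ge k\}.
\]
With $\chi$ denoting the Weyl symmetrizer, the $(k+1)$-st pre-canonical basis is
\[
\bN^{(k+1)}_\lambda:=\chi\Bigl(x^\lambda\prod_{j-i>k}(1-qx_j/x_i)\Bigr)\qquad(\lambda\in\Par(n)).
\]
Let $\{D^{(k+1)}_\mu\}_\mu$ be its dual for the Hall pairing. We write $H(\Psi;\mu)$ for the Catalan function of a root ideal $\Psi$ and a partition $\mu$ (see \S\ref{subsec:cat}), and set
\[
\Psi_{k+1}(\mu):=\Delta^{\ge k+1}\cup\{(i,i+k)\mid 2\le i\le n-k,\ \mu_{i-1}=\mu_i\}.
\]
Our first result is~\cite[Conjecture~A]{APS}, with the index shifted by one.

\begin{fthm}[$\doteq$ Theorem~\ref{thm:APS}]\label{f:APS}
For $1\le k<n$ and $\mu\in\Par(n)$, we have
\[
D^{(k+1)}_\mu=H(\Psi_{k+1}(\mu);\mu).
\]
\end{fthm}

Write $\nu\preceq_k\lambda$ if $\lambda-\nu$ is a sum of roots of the form $\epsilon_i-\epsilon_{i+k}$. The number of summands is then $\hgt(\lambda-\nu)/k$, where $\hgt$ is the height. The main step toward Theorem~\ref{f:APS} is the following multiplicity-free expansion.

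\begin{fthm}[$\doteq$ Theorem~\ref{thm:pair} $+$ Corollary~\ref{cor:atomic}]\label{f:atomic}
For $1\le k<n$ and $\nu\in\Par(n)$, we have
\[
H(\Delta^{\ge k};\nu)=\sum_{\lambda\in\Par(n),\ \nu\preceq_k\lambda}q^{\hgt(\lambda-\nu)/k}\,D^{(k+1)}_\lambda .
\]
\end{fthm}

For $k=1$ this is the atomic decomposition, in the form of~\cite[Corollary~3.7]{LPP22}. For general $k$ it is explained by affine Lie algebras. Let $d\ge2$ and $\mu_1\le d$. Let $\sW^{(k)}_\mu$ be the $\mathfrak{sl}_d$-stable Demazure module of $\widehat{\mathfrak{sl}}_d$ of level $k$ whose highest weight is the conjugate partition $\mu'$. Let $\sA^{(k)}_\mu$ be its quotient by the sum of its proper $\mathfrak{sl}_d$-stable Demazure submodules. Let $\omega$ send $s_\kappa$ to the Schur polynomial $s_{\kappa'}$ in $d$ variables.

\begin{fthm}[$\doteq$ Theorem~\ref{thm:Dem} $+$ Theorem~\ref{thm:atom}]\label{f:Dem}
For $1\le k<n$ and $\mu\in\Par(n)$ with $\mu_1\le d$, we have
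\[
\gch\sW^{(k)}_\mu=\omega H(\Delta^{\ge k};\mu)\qquad\text{and}\qquad\gch\sA^{(k)}_\mu=\omega D^{(k+1)}_\mu .
\]
\end{fthm}

Thus the index of a pre-canonical basis is an affine level plus one. The first equality is classical for $k=1$~\cite{San00,CL06}. For related results on rectangles, see~\cite{Shi02}. The quotients $\sA^{(k)}_\mu$ are parabolic analogues of the duals of van der Kallen's minimal relative Schubert modules~\cite{vdK89}.

As pointed out in~\cite{APS}, Theorem~\ref{f:APS} and the tableau formula of~\cite{BMP} together give:

\begin{fcor}[$\doteq$ Corollary~\ref{cor:kat}]
The coefficient of $\bN^{(k+1)}_\mu$ in $s_\lambda$ is the charge generating function of the semistandard tableaux of shape $\lambda$ and content $\mu$ that are katabolizable with respect to $\Psi_{k+1}(\mu)$.
\end{fcor}

We borrow two ideas from~\cite{Kat25}. The first is the d\'evissage of~\cite[\S7]{Kat25}, a geometric form of the straightening in~\cite[\S7]{BMPS}. It computes the effect of removing a box by deleting corners of the root ideal along a chain, and shifting boxes upward after each deletion. We run it for the ideal $\Delta^{\ge k}$ and also for the product that defines $\bN^{(k+1)}$. The second idea is to turn sections of line bundles into cyclic modules by a duality of Schur--Weyl type. We use skew Howe duality for this.

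The additional observation is that each step of the d\'evissage is respected by a single term of the alternating sum for the Hall pairing, namely the term of the identity permutation. A minimal pair of weights for which the other terms fail to cancel can therefore be translated deep into the dominant chamber, where those terms vanish one by one. This gives Theorem~\ref{f:atomic}. We then reach Theorem~\ref{f:APS} by inclusion--exclusion, as~\cite{APS} do for $k=1$, with our Pieri rule replacing the straightening of Hall--Littlewood functions.

Section~\ref{sec:prelim} collects notation and the results that we quote. Section~\ref{sec:van} proves a vanishing criterion, and Section~\ref{sec:pieri} derives the straightening law and the Pieri rule from it. Theorems~\ref{f:APS} and~\ref{f:atomic} are proved in Section~\ref{sec:orth}. Their proofs are elementary and do not use \S\ref{subsec:geom} or \S\ref{subsec:dem}. Section~\ref{sec:mod} proves Theorem~\ref{f:Dem}, and Section~\ref{sec:cons} gives applications.

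\section{Preparatory materials}\label{sec:prelim}

\subsection{Conventions}

We fix integers $1\le k<n$ throughout. A weight is an element of $\Z^n$, whose standard basis is $\epsilon_1,\ldots,\epsilon_n$. It is dominant if it is weakly decreasing. We write $\gamma\le\delta$ if $\delta-\gamma$ is a sum of positive roots $\epsilon_i-\epsilon_j$ ($i<j$). Put
\[
\rho:=(n-1,\ldots,1,0),\qquad\varpi_r:=\epsilon_1+\cdots+\epsilon_r,\qquad\hgt\gamma:=\sum_i(n-i)\gamma_i .
\]
If $\gamma\le\delta$, then every partial sum $\sum_{i\le s}(\delta_i-\gamma_i)$ lies between $0$ and $\hgt(\delta-\gamma)$.

We compute in $\Z[x_1^{\pm1},\ldots,x_n^{\pm1}][\![q]\!]$. The coefficient of $x^\gamma$ in $f$ is $[x^\gamma]f$, and $\overline f$ is obtained from $f$ by inverting every $x_i$. Set
\[
\chi(f):=\frac{\sum_{w\in\mathfrak S_n}\sgn(w)\,w(x^\rho f)}{\sum_{w\in\mathfrak S_n}\sgn(w)\,x^{w\rho}} .
\]
For dominant $\lambda$, put $s_\lambda:=\chi(x^\lambda)$. These elements are orthonormal for the Hall pairing $\langle\bullet,\bullet\rangle$. Extracting coefficients of antisymmetric series gives
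\begin{equation}\label{eqn:hall}
\langle\chi(f),\chi(h)\rangle=\sum_{w\in\mathfrak S_n}\sgn(w)\,[x^0]\bigl(w(x^{-\rho}\overline f)\,x^\rho h\bigr).
\end{equation}

\subsection{Catalan functions and pre-canonical bases}\label{subsec:cat}

A subset $\Psi\subset\Delta^{\ge1}$ is a root ideal if $(i,j)\in\Psi$ implies $(i',j')\in\Psi$ for $1\le i'\le i$ and $j\le j'\le n$. For any weight $\gamma$, define
\[
\hH(\Psi;\gamma):=\chi\Bigl(x^\gamma\prod_{(i,j)\in\Psi}(1-qx_i/x_j)^{-1}\Bigr),\qquad
\bN_\gamma:=\chi\Bigl(x^\gamma\prod_{j-i>k}(1-qx_j/x_i)\Bigr).
\]
The Catalan function $H(\Psi;\gamma)$ is obtained from $\hH(\Psi;\gamma)$ by discarding the $s_\kappa$ with $\kappa\notin\Par(n)$. The elements $\bN_\lambda=\bN^{(k+1)}_\lambda$ with $\lambda\in\Par(n)$ form a basis of the symmetric polynomials~\cite{LPP22}. We abbreviate its dual basis to $\{D_\mu\}_\mu$.

\begin{lem}\label{lem:tri}
Let $\lambda$ be dominant. Then $\bN_\lambda$ involves only $s_\kappa$ with $\kappa\le\lambda$, and $\hH(\Psi;\lambda)$ involves only $s_\kappa$ with $\kappa\ge\lambda$. If $\lambda\in\Par(n)$, then $\langle\bN_\lambda,\hH(\Psi;\gamma)\rangle=\langle\bN_\lambda,H(\Psi;\gamma)\rangle$ for all $\gamma$.
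\end{lem}

\begin{proof}
Let $\beta$ be a sum of distinct positive roots. Then $\rho-\beta$ is an exponent of $s_\rho=x^\rho\prod_{i<j}(1+x_j/x_i)$, so $w(\lambda+\rho-\beta)\le\lambda+\rho$ for every $w$. This gives the first statement. The second holds because sorting a weight into decreasing order raises it. The third holds because $\kappa\le\lambda$ implies $\kappa_n\ge\lambda_n$.
\end{proof}

\subsection{Sections of line bundles}\label{subsec:geom}

Let $B\subset G:=GL(n,\C)$ be the upper triangular subgroup, and let $V_\kappa$ be the irreducible $G$-module of highest weight $\kappa$. For a root ideal $\Psi$, let $\gn(\Psi)$ be the span of the matrix units $E_{ij}$ with $(i,j)\in\Psi$. Put $T_\Psi:=G\times^B\gn(\Psi)$, and let $\cO(\mu)$ be the pullback of $G\times^B\C_{-\mu}$ to $T_\Psi$. Its sections are graded by their degree along the fibers.

\begin{thm}[Kato~\cite{Kat23}; see {\cite[Theorem~1.22 and Corollary~1.24]{Kat25}}]\label{thm:Kato}
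Let $\Psi$ be a root ideal and $\mu\in\Par(n)$.
\begin{enumerate}
\item We have $H^{>0}(T_\Psi,\cO(\mu))=0$. Hence, by Bott's theorem, the graded multiplicity of $V_\kappa^*$ in $H^0(T_\Psi,\cO(\mu))$ is $\langle s_\kappa,\hH(\Psi;\mu)\rangle$.
\item The restriction $H^0(T_{\Delta^{\ge1}},\cO(\mu))\to H^0(T_\Psi,\cO(\mu))$ is surjective.
\end{enumerate}
\end{thm}

\subsection{Affine Demazure modules}\label{subsec:dem}

Fix $d\ge2$ and put $\g:=\mathfrak{sl}_d$. Let $L$ be an irreducible integrable highest weight module of $\widehat\g$ of level $k$. A Demazure module in $L$ is the module generated by an extremal weight vector over the affine Borel subalgebra. The $\g$-stable ones are the modules $U(\g[z])v$, where $v$ is extremal of dominant $\g$-weight. The $\g$-span of any Demazure module is of this form.

Let $\mu$ be a partition with $\mu_1\le d$. There is a pair $(L,v)$ in which $v$ has $\g$-weight $\mu'$, and the module $\sW^{(k)}_\mu:=U(\g[z])v$ depends only on $k$ and $\mu$. We place $v$ in degree zero. We extend the action to $\gl_d[z]$ by letting $\mathrm{Id}$ act by $|\mu|$, and $\mathrm{Id}\otimes z^s$ by zero for $s>0$. The graded $\gl_d$-character is denoted by $\gch$. The linear map $\omega$ sends $s_\kappa$ ($\kappa\in\Par(n)$) to the irreducible $\gl_d$-character of highest weight $\kappa'$ if $\kappa_1\le d$, and to zero otherwise.

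\begin{thm}[Chari--Loktev~\cite{CL06}]\label{thm:CL}
We have $\dim\sW^{(1)}_\mu=\prod_i\binom d{\mu_i}$.
\end{thm}

\begin{thm}[Littelmann~\cite{Lit98}]\label{thm:Lit}
The module $L$ has a weight basis such that every Demazure module in $L$ is spanned by a subset of it, and every basis vector lies in a unique smallest Demazure module.
\end{thm}

Here the basis is indexed by Lakshmibai--Seshadri paths, and the smallest Demazure module is given by the initial direction of the path.

\section{A vanishing criterion}\label{sec:van}

We treat $\hH(\Delta^{\ge k};\gamma)$ and $\bN_\gamma$ together by means of a sign $\eta\in\{+1,-1\}$. Put
\[
K^+:=\prod_{j-i\ge k}(1-qx_i/x_j)^{-1},\qquad K^-:=\prod_{j-i>k}(1-qx_i/x_j),
\]
and put $\chi^+(f):=\chi(f)$ and $\chi^-(f):=\chi(\overline f)$. Then
\begin{equation}\label{eqn:pm}
\chi^+(x^gK^+)=\hH(\Delta^{\ge k};g),\qquad\chi^-(x^gK^-)=\bN_{-g}.
\end{equation}
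A weight $g$ is \emph{$\eta$-dominant} if $\eta g$ is dominant, that is, if $g_i\ge g_{i+\eta}$ whenever both entries exist. We set
\[
y_j:=qx_{j-k}/x_j\quad(k<j\le n),\qquad y_j:=0\quad\text{for all other }j\in\Z.
\]

\begin{defn}\label{defn:null}
An element $f\in\Z[q][x_1^{\pm1},\ldots,x_n^{\pm1}]$ is \emph{$\eta$-null} if
\begin{enumerate}
\item $\chi^\eta(fK^\eta)=0$, and
\item $f\prod_j(1-y_j)^{-1}$ contains no monomial with $\eta$-dominant exponent.
\end{enumerate}
When $\eta$ is understood, $f\equiv f'$ means that $f-f'$ is $\eta$-null.
\end{defn}

The $\eta$-null elements form a $\Z[q]$-submodule. They do not form an ideal.

\begin{lem}\label{lem:rect}
Let $b\in\Z$, $u\ge1$, and $m\ge0$. Put
\[
p(a,s):=b-sk+a\eta,\qquad B_s:=\{p(a,s)\mid0\le a\le u\},
\]
and assume that $B_0,\ldots,B_m\subset[1,n]$. Assume also one of the following:
\[
\textup{(a)}\ u<k;\qquad\textup{(b)}\ \eta=-1,\ m=0;\qquad\textup{(c)}\ \eta=+1,\ m=0,\ u=k.
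\]
Let $g$ be a weight which is constant on $B_s$ for each $0\le s<m$, and which satisfies
\[
g_{p(a,m)}-g_{p(0,m)}\in\{0,1\}\quad(0\le a\le u),\qquad g_{p(u,m)}-g_{p(0,m)}=1.
\]
Let $J$ be the set $\{b+k,\,p(u,m)\}$, which has one element in case \textup{(c)}. Then
\[
x^g\prod_{j\in J}(1-y_j)\equiv0 .
\]
\end{lem}

\begin{proof}
We begin with condition (2) of Definition~\ref{defn:null}. An exponent $\Lambda$ of $x^g\prod_{j\notin J}(1-y_j)^{-1}$ has the form $\Lambda_i=g_i+t_{i+k}-t_i$, where all $t_j\ge0$ and $t_j=0$ for $j\in J$. Summing over $0\le s\le m$ and telescoping, we get
\[
\sum_s\Lambda_{p(0,s)}\le\sum_sg_{p(0,s)}<\sum_sg_{p(u,s)}\le\sum_s\Lambda_{p(u,s)}.
\]
Hence $\Lambda$ is not $\eta$-dominant.

For condition (1), we first split off a factor that is symmetric in each of the pairwise disjoint sets $B_0,\ldots,B_m$. Put $x_i:=0$ for $i\le0$, and
\[
F_i(v):=\prod_{i'\le i}(1-qx_{i'}/v)^{-1}\quad(\eta=+1),\qquad F_i(v):=\prod_{i'<i}(1-qx_{i'}/v)\quad(\eta=-1).
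\]
For both signs we have $F_{i-\eta}(v)=(1-qx_i/v)F_i(v)$, and $F_i(v)$ is symmetric in $x_j,x_{j+\eta}$ unless $j=i$. Therefore
\[
K^\eta\prod_{j\in J}(1-y_j)=\prod_{j=1}^nF_{\theta(j)}(x_j),\qquad
\theta(j):=\begin{cases}j-k&(j\notin J),\\ j-k-\eta&(j\in J).\end{cases}
\]
Define
\[
\theta'(j):=\begin{cases}
p(u,s+1)&(j\in B_s,\ 0\le s<m),\\
p(u-1,m+1)&(j\in B_m),\\
p(u,0)&(j=p(a,-1)\notin B_0,\ 0<a<u),\\
\theta(j)&\text{otherwise.}
\end{cases}
\]
The function $\theta'$ is constant on each $B_s$. It takes none of the values $p(a,s)$ with $0\le a<u$ and $0\le s\le m$. Indeed, $p(u-1,m+1)$ is smaller than all these values. In the last line, $j-k$ is such a value only for $j=b+k$, and $\theta(b+k)=b-\eta$ is not such a value. It follows that $K':=\prod_jF_{\theta'(j)}(x_j)$ is symmetric in the variables of each $B_s$.

The quotient $P:=\prod_jF_{\theta(j)}(x_j)/K'$ is the product of the distinct factors $1-qx_i/x_j$ with $i=\theta(j)+\eta,\theta(j)+2\eta,\ldots,\theta'(j)$. For $0\le a\le u$ and $0\le s\le m$, these factors have the following properties.
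\begin{itemize}
\item If $i=p(a,s)$, then $j=p(a',s-1)$ with $0\le a'<a$, and $a'>0$ when $s=0$.
\item If $j=p(a,s)$, then $i=p(a',s+1)$ with $a<a'\le u$, and $a'<u$ when $s=m$.
\end{itemize}
In case (b), both $i$ and $j$ may lie in $B_0$. The first property still holds for such a factor, since $(p(a',1),p(a,0))=(p(a'+k,0),p(a+k,-1))$.

Expand $P$ by choosing one term in each factor, and let $x^\gamma$ be one of the resulting monomials of $x^gP$. Put
\[
z_{a,s}:=\gamma_{p(a,s)}-g_{p(0,s)}-a .
\]
If $z_{a,s}=z_{a',s}$ for some $s$ and some $a\ne a'$, then $\chi^\eta(x^\gamma K')=0$ by antisymmetry. So it suffices to derive a contradiction from the assumption that $z_{0,s},\ldots,z_{u,s}$ are distinct for every $s$.

We show by induction on $s\le m$ that, for each $a>0$, at most $a-1$ of the chosen terms have numerator $x_{p(a,s)}$. For $s=0$ this is the first property above. Suppose that it holds for some $s<m$. Then $-u\le z_{a,s}\le-1$ for $a>0$, and $-u\le z_{0,s}\le0$. Distinctness forces $z_{0,s}=0$. Thus no chosen term has denominator $x_{p(0,s)}$, and the statement follows for $s+1$.

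For $s=m$ we conclude that $z_{a,m}\le0$ for all $a$. The second property gives $z_{a,m}\ge-(u-1-a)-a=1-u$ for $a<u$. We also have $z_{u,m}\ge1-u$, because $g_{p(u,m)}-g_{p(0,m)}=1$. Hence $u+1$ distinct integers lie in $[1-u,0]$, which is impossible.
\end{proof}

\section{Straightening law and Pieri rule}\label{sec:pieri}

The notation of Section~\ref{sec:van} remains in force. Let $\mu$ be $\eta$-dominant and let $1\le b\le n$. We call $i$ an \emph{anchor} of $(\mu,b)$ if
\[
\eta=+1,\qquad1\le i<b,\qquad b-i\in k\Z,\qquad\mu_i>\mu_{i+1}.
\]
We say that a congruence is \emph{$i$-stable} if it remains true after both sides are multiplied by any Laurent monomial in $x_1,\ldots,x_{i+k-1}$.

\begin{prop}[Straightening law]\label{prop:str}
Let $\mu$ be $\eta$-dominant, let $1\le b\le n$, and put $g:=\mu-\epsilon_b$. There is a product $Y$ of elements $y_j$, possibly zero, such that
\begin{equation}\label{eqn:str}
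x^g(1-y_{b+k})\equiv Yx^g(1-y_{b+k}).
\end{equation}
If $Y\ne0$ and $g'$ is the exponent of $Yx^g$, then $g'$ and $g'+\epsilon_b$ are $\eta$-dominant. If $i$ is an anchor of $(\mu,b)$, then $Y$ does not involve $x_1,\ldots,x_i$, and~\eqref{eqn:str} is $i$-stable.
\end{prop}

\begin{ex}
Let $n=4$, $k=1$, $\eta=-1$, $b=4$, and $\mu=(-a,0,0,0)$ with $a\ge3$. The procedure below multiplies first by $y_3y_2$ and then by $y_2$. By~\eqref{eqn:pm}, it gives $\bN_{(a,0,0,1)}=q^3\bN_{(a-2,1,1,1)}$.
\end{ex}

\begin{proof}[Proof of Proposition~\ref{prop:str}]
For a weight $\gamma$, define a function $c(\gamma)$ on $\Z$ by $c(\gamma)_j:=\gamma_j-\gamma_{j+\eta}$ if $j,j+\eta\in[1,n]$, and $c(\gamma)_j:=+\infty$ otherwise. Let $\one_j$ be the indicator function of $j$.

We modify $g$ in steps $m=0,1,\ldots$. At step $m$, let $\gamma$ be the current weight, and put
\[
e:=b-mk,\qquad\pi:=c(\gamma)+\one_e,\qquad\ell:=\min\{a\ge0\mid\pi_{e+a\eta}>0\}.
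\]
We maintain the conditions
\begin{equation}\label{eqn:inv}
\pi\ge0,\qquad\pi_{e+sk+a\eta}=0\quad(0\le s\le m,\ 0\le a<\ell),
\end{equation}
and we shall see that $\ell$ never increases. At step $0$ we have $\gamma=g$ and $\pi=c(\mu)+\one_{b-\eta}$, so~\eqref{eqn:inv} holds.

If $\ell=0$, then $\gamma$ is $\eta$-dominant and we stop. If $\eta=+1$ and $\ell\ge k$ at step $0$, then Lemma~\ref{lem:rect}(c) gives $x^g(1-y_{b+k})\equiv0$, and we stop with $Y=0$. We may therefore assume that $\ell\ge1$, and that $\ell<k$ if $\eta=+1$. Put
\[
X_u:=\prod_{u<a\le\ell}y_{e+a\eta}\quad(0\le u\le\ell),\qquad\text{so that}\qquad1-X_0=\sum_{u=1}^\ell X_u(1-y_{e+u\eta}).
\]
If $X_u\ne0$, then multiplication by $X_u$ changes $c(\gamma)$ by
\begin{equation}\label{eqn:change}
\one_{e+u\eta}-\one_{e+\ell\eta}-\one_{e-k+u\eta}+\one_{e-k+\ell\eta}.
\end{equation}
None of these four positions lies in $Z_u:=\{e+sk+a\eta\mid0\le s\le m,\ 0\le a<u\}$. For $\eta=+1$ this follows by comparing residues modulo $k$. For $\eta=-1$ all four are at most $e-u$. Hence, for $u\ge1$, the function $c$ attached to the exponent of $X_ux^\gamma$ equals $-\one_e$ on $Z_u$. We deduce that
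\begin{equation}\label{eqn:step}
X_ux^\gamma(1-y_{e+u\eta})(1-y_{b+k})\equiv0\qquad(1\le u\le\ell).
\end{equation}
Indeed, for $u<k$ this is Lemma~\ref{lem:rect}(a). For $u\ge k$ we have $\eta=-1$, and $Z_u$ is the whole interval $[e-u+1,b]$. Then Lemma~\ref{lem:rect}(b) applies, with $(u+mk,0)$ in place of $(u,m)$.

Summing~\eqref{eqn:step} over $u$ gives $x^\gamma(1-y_{b+k})\equiv X_0x^\gamma(1-y_{b+k})$. If $X_0=0$, we stop with $Y=0$. Otherwise we pass to step $m+1$ with the exponent of $X_0x^\gamma$. By~\eqref{eqn:change}, the new data are
\[
e'=e-k,\qquad\pi'=\pi-\one_{e+\ell\eta}+\one_{e'+\ell\eta}\ge0,\qquad\ell'\le\ell .
\]
The position $e'+\ell\eta$ is not in $Z_\ell$, so $\pi'$ vanishes on $Z_\ell$. Thus~\eqref{eqn:inv} is preserved. The procedure ends, because $\ell=0$ once $e\le0$. We let $Y$ be the product of the elements $X_0$ that were used. This proves~\eqref{eqn:str} and the dominance of $g'$.

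Suppose that $Y\ne0$. If $\eta=-1$, every factor $y_j$ of $Y$ has $j<b$. If $\eta=+1$, the factors $y_j$ are distinct and satisfy $j-b\notin k\Z$. In this case $y_{b-1}$ occurs only if $\ell=k-1$ at step $1$, and then $y_{b-1+k}$ occurred at step $0$. For both signs we obtain $g'_b=g_b$, and $g'_{b-\eta}\ge g_{b-\eta}$ if $b-\eta\in[1,n]$. Since $g_{b-\eta}>g_b$, the weight $g'+\epsilon_b$ is $\eta$-dominant.

Finally, let $i$ be an anchor. Then $\pi_i>0$ at step $0$, and a step decreases $\pi$ only at a position larger than $e$. So the procedure stops at the latest when $e=i$, and every step that is carried out has $e\ge i+k$. Hence $Y$ involves only $x_{i+1},\ldots,x_n$. Moreover, the hypotheses of Lemma~\ref{lem:rect} were checked only on entries of index at least $i+k$. This gives $i$-stability.
\end{proof}

The next result is the analogue of the geometric $k$-Pieri rule in~\cite[\S7]{Kat25}. Here the coefficients are allowed to be negative.

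\begin{thm}[Pieri rule]\label{thm:pieri}
Let $\mu$ be $\eta$-dominant and $1\le b\le n$. There is a finite expansion
\[
x^{\mu-\epsilon_b}\equiv\sum_\kappa a_\kappa x^\kappa\qquad(a_\kappa\in\Z[q])
\]
over $\eta$-dominant weights $\kappa$ with $\hgt\kappa\ge\hgt(\mu-\epsilon_b)$. If $i$ is an anchor of $(\mu,b)$, it can be chosen to be $i$-stable and to satisfy $\kappa_j=\mu_j$ for all $j\le i$.
\end{thm}

\begin{proof}
We use descending induction on $b$, for all $\mu$ at once. With $g$ and $Y$ as in Proposition~\ref{prop:str}, we have
\[
x^g=x^g(1-y_{b+k})+x^gy_{b+k}\equiv Yx^g-Yx^gy_{b+k}+x^gy_{b+k}.
\]
The first term on the right is zero or of the required form. The other two vanish if $b+k>n$. Otherwise they are $\Z[q]$-multiples of $x^{(g'+\epsilon_b)-\epsilon_{b+k}}$ and $x^{\mu-\epsilon_{b+k}}$, the former being absent if $Y=0$. Both exponents have height larger than $\hgt g$, and the induction hypothesis applies to both.

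If $i$ is an anchor of $(\mu,b)$, then it is an anchor of $(\mu,b+k)$, while $b$ is an anchor of $(g'+\epsilon_b,b+k)$. Since $b>i$ and $g'_j=\mu_j$ for $j\le i$, the last assertion also follows by induction.
\end{proof}

For a dominant weight $\mu$, put
\[
S(\mu):=\{i\in[1,n-k]\mid i=1\ \text{or}\ \mu_{i-1}>\mu_i\}.
\]

\begin{cor}\label{cor:multi}
Let $\eta=+1$, let $\mu$ be dominant, and let $I\subset S(\mu)$. Then $x^\mu\prod_{i\in I}y_{i+k}$ is congruent to a $\Z[q]$-linear combination of monomials with dominant exponents.
\end{cor}

\begin{proof}
We use induction on $|I|$, the case $I=\emptyset$ being trivial. Let $i:=\max I$. The weight $\mu+\epsilon_i$ is dominant, and $i$ is an anchor of $(\mu+\epsilon_i,i+k)$. Theorem~\ref{thm:pieri} gives an $i$-stable congruence $x^\mu y_{i+k}\equiv\sum_\kappa qa_\kappa x^\kappa$, in which $\kappa_j=\mu_j$ for $j<i$. We may multiply it by $\prod_{j\in I\setminus\{i\}}y_{j+k}$, which involves only $x_1,\ldots,x_{i+k-1}$. Since $I\setminus\{i\}\subset S(\kappa)$, the induction hypothesis applies to each term.
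\end{proof}

\section{Orthogonality relations}\label{sec:orth}

By~\eqref{eqn:hall}, for all weights $\gamma,\delta$ we have
\begin{equation}\label{eqn:sum}
\langle\bN_\gamma,\hH(\Delta^{\ge k};\delta)\rangle=\sum_{w\in\mathfrak S_n}\sgn(w)\,[x^{w(\gamma+\rho)-(\delta+\rho)}]\,Q_w,\qquad Q_w:=w(K^-)K^+.
\end{equation}
For the identity permutation, $Q_{\mathrm{id}}=\prod_j(1-y_j)^{-1}$. Let $\cE(\gamma,\delta)$ be the sum of the terms of~\eqref{eqn:sum} with $w\ne\mathrm{id}$, so that
\[
\cE(\gamma,\delta)=\langle\bN_\gamma,\hH(\Delta^{\ge k};\delta)\rangle-[x^{\gamma-\delta}]\prod_j(1-y_j)^{-1}.
\]

\begin{lem}\label{lem:E}
The function $\cE$ has the following properties.
\begin{enumerate}
\item For dominant $\lambda$, the $\Z[q]$-linear map $x^g\mapsto\cE(\lambda,g)$ kills all $(+1)$-null elements.
\item For dominant $\nu$, the $\Z[q]$-linear map $x^g\mapsto\cE(-g,\nu)$ kills all $(-1)$-null elements.
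\item For all $\gamma,\delta$, we have $\sum_{b=1}^n\cE(\gamma+\epsilon_b,\delta)=\sum_{b=1}^n\cE(\gamma,\delta-\epsilon_b)$.
\end{enumerate}
\end{lem}

\begin{proof}
By~\eqref{eqn:pm}, the maps in (1) and (2) send $f$ to
\[
\langle\bN_\lambda,\chi^+(fK^+)\rangle-[x^\lambda](fQ_{\mathrm{id}})\qquad\text{and}\qquad\langle\chi^-(fK^-),\hH(\Delta^{\ge k};\nu)\rangle-[x^{-\nu}](fQ_{\mathrm{id}}),
\]
respectively. So (1) and (2) follow from Definition~\ref{defn:null}. Identity (3) holds separately for each $w$ in~\eqref{eqn:sum}, since $w$ permutes the $\epsilon_b$.
\end{proof}

\begin{thm}\label{thm:pair}
For all dominant $\lambda,\nu$, we have $\cE(\lambda,\nu)=0$. Equivalently,
\[
\langle\bN_\lambda,\hH(\Delta^{\ge k};\nu)\rangle=\begin{cases}q^{\hgt(\lambda-\nu)/k}&(\nu\preceq_k\lambda),\\0&\text{otherwise.}\end{cases}
\]
\end{thm}

\begin{proof}
The two statements are equivalent because the roots $\epsilon_i-\epsilon_{i+k}$ are linearly independent. Call a pair $(\lambda,\nu)$ of dominant weights \emph{bad} if $\cE(\lambda,\nu)\ne0$. A bad pair has $\nu\le\lambda$ by Lemma~\ref{lem:tri}. Suppose that bad pairs exist. Let $h\ge0$ be the least value of $\hgt(\lambda-\nu)$ among them, and put $C:=h+n^2+2$.

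\begin{claim}\label{claim:gap}
Let $1\le r\le n$. Let $\gamma,\delta$ be weights such that, for every $1\le s<r$,
\[
\gamma_i-\gamma_j\ge C-1\quad(i\le s<j)\qquad\text{and}\qquad\sum_{i\le s}(\gamma_i-\delta_i)\le h+1.
\]
Then only permutations that fix each of $1,\ldots,r-1$ contribute to~\eqref{eqn:sum}.
\end{claim}

\begin{proof}
Let $s<r$. The first $s$ entries of any exponent of $Q_w$ have sum at least $-n^2$, since $K^+$ involves only positive roots and $K^-$ has fewer than $n^2$ factors. If $w$ does not preserve $[1,s]$, then the first $s$ entries of $w(\gamma+\rho)-(\delta+\rho)$ have sum at most $h+1-C<-n^2$.
\end{proof}

Choose a bad pair $(\lambda,\nu)$ with $\hgt(\lambda-\nu)=h$ and an index $r\in[1,n]$ such that
\begin{equation}\label{eqn:gaps}
\lambda_s-\lambda_{s+1}\ge C\qquad(1\le s<r),
\end{equation}
with $r$ as large as possible. If $r=n$, then Claim~\ref{claim:gap} gives $\cE(\lambda,\nu)=0$. Hence $r<n$.

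By Claim~\ref{claim:gap}, adding $C\varpi_{r-1}$ to both $\lambda$ and $\nu$ does not change $\cE(\lambda,\nu)$. After doing so, the pairs $(\lambda+t\epsilon_r,\nu+t\epsilon_r)$ with $0\le t\le C$ are dominant and satisfy~\eqref{eqn:gaps}. We show that $\cE$ takes the same value on all of them.

Let $(\gamma,\delta)$ be one of these pairs with $t<C$. Lemma~\ref{lem:E}(3) gives
\begin{equation}\label{eqn:trans}
\sum_{b=1}^n\cE(\gamma+\epsilon_b,\delta+\epsilon_r)=\sum_{b=1}^n\cE(\gamma,\delta+\epsilon_r-\epsilon_b).
\end{equation}
For $b<r$, Claim~\ref{claim:gap} applies to the $b$-th term on each side. All contributing permutations fix $\epsilon_b$, so these two terms are equal.

Let $b>r$. We apply Theorem~\ref{thm:pieri} with $\eta=-1$ and $\mu=-\gamma$, followed by Lemma~\ref{lem:E}(2). This writes the $b$-th term on the left as a linear combination of values $\cE(\kappa,\delta+\epsilon_r)$, where $\kappa$ is dominant and
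\[
\hgt(\kappa-\delta-\epsilon_r)\le\hgt(\gamma+\epsilon_b-\delta-\epsilon_r)=h-(b-r)<h.
\]
These values vanish by the choice of $h$. In the same way, Theorem~\ref{thm:pieri} with $\eta=+1$ and $\mu=\delta+\epsilon_r$, followed by Lemma~\ref{lem:E}(1), shows that the $b$-th term on the right vanishes.

Thus~\eqref{eqn:trans} reduces to $\cE(\gamma+\epsilon_r,\delta+\epsilon_r)=\cE(\gamma,\delta)$. It follows that the pair $(\lambda+C\epsilon_r,\nu+C\epsilon_r)$ is bad. It satisfies~\eqref{eqn:gaps} with $r+1$ in place of $r$, which contradicts the choice of $r$.
\end{proof}

\begin{cor}\label{cor:atomic}
Let $\mu\in\Par(n)$ and $I\subset S(\mu)$. Then
\[
H\bigl(\Delta^{\ge k}\setminus\{(i,i+k)\mid i\in I\};\mu\bigr)=\sum_\lambda q^{\hgt(\lambda-\mu)/k}D_\lambda,
\]
where $\lambda\in\Par(n)$ runs over the partitions such that $\lambda-\mu$ is a sum of roots $\epsilon_i-\epsilon_{i+k}$ with $i\notin I$. The case $I=\emptyset$ is Theorem~\ref{f:atomic}.
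\end{cor}

\begin{proof}
Put $f:=x^\mu\prod_{i\in I}(1-y_{i+k})$. By Lemma~\ref{lem:tri}, the coefficient of $D_\lambda$ on the left is $\langle\bN_\lambda,\chi^+(fK^+)\rangle$. Corollary~\ref{cor:multi} applies to each term in the expansion of $f$. Hence the linear map of Lemma~\ref{lem:E}(1) kills $f$, by Theorem~\ref{thm:pair}. This means that
\[
\langle\bN_\lambda,\chi^+(fK^+)\rangle=[x^\lambda](fQ_{\mathrm{id}})=[x^{\lambda-\mu}]\prod_{i\in[1,n-k]\setminus I}(1-y_{i+k})^{-1}.\qedhere
\]
\end{proof}

\begin{lem}\label{lem:first}
Let $\lambda\ne\mu$ be dominant, with $\lambda-\mu=\sum_it_i(\epsilon_i-\epsilon_{i+k})$ and all $t_i\ge0$. Then $t_i>0$ for some $i\in S(\mu)$.
\end{lem}

\begin{proof}
Let $i$ be the least index with $t_i>0$. If $i>1$, then $\mu_{i-1}=\lambda_{i-1}\ge\lambda_i>\mu_i$.
\end{proof}

\begin{thm}\label{thm:APS}
For every $\mu\in\Par(n)$, we have $D_\mu=H(\Psi_{k+1}(\mu);\mu)$.
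\end{thm}

\begin{proof}
Take $I=S(\mu)$ in Corollary~\ref{cor:atomic}. The root ideal on the left is $\Psi_{k+1}(\mu)$. By Lemma~\ref{lem:first}, only $\lambda=\mu$ occurs on the right.
\end{proof}

\section{Catalan modules and Demazure modules}\label{sec:mod}

We now use \S\ref{subsec:geom} and \S\ref{subsec:dem}. Let $\mu\in\Par(n)$ satisfy $\mu_1\le d$. Let $\{v_a\}_a$ and $\{e_i\}_i$ be the standard bases of $\C^d$ and $\C^n$, and put
\[
\cF:=\textstyle\bigwedge^{|\mu|}(\C^d\otimes\C^n),\qquad\bv_\mu:=\bigwedge_{a=1}^d\bigwedge_{i=1}^{\mu'_a}v_a\otimes e_i\in\cF .
\]
For an $n\times n$ matrix $\xi$, let $\cF_\xi$ be the $\gl_d[z]$-module $\cF$ on which $A\otimes z^s$ acts through $A\otimes\xi^s\in\gl(\C^d\otimes\C^n)$.

\begin{defn}
For a root ideal $\Psi$, the \emph{Catalan module} $\sC^\Psi_\mu$ is the space of polynomial maps $f:\gn(\Psi)\to\cF$ such that
\[
b\cdot f(b^{-1}\xi b)=\mu(b)f(\xi)\qquad(b\in B,\ \xi\in\gn(\Psi)).
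\]
It is graded by polynomial degree, and $\gl_d[z]$ acts on the value at $\xi$ as on $\cF_\xi$.
\end{defn}

The constant map $\bv_\mu$ belongs to $\sC^\Psi_\mu$. Frobenius reciprocity identifies $\sC^\Psi_\mu$ with $(\cF\otimes H^0(T_\Psi,\cO(\mu)))^G$. By skew Howe duality, the multiplicity space of $V_\kappa$ in $\cF$ has character $\omega s_\kappa$ for partitions $\kappa$ of $|\mu|$, and no other $V_\kappa$ occurs. Theorem~\ref{thm:Kato} therefore gives
\begin{equation}\label{eqn:gchC}
\gch\sC^\Psi_\mu=\omega H(\Psi;\mu),
\end{equation}
and shows that the restriction $\sC^\Psi_\mu\to\sC^{\Psi'}_\mu$ is surjective for root ideals $\Psi'\subset\Psi$.

We abbreviate $\sC^{\Delta^{\ge k}}_\mu$ to $\sC_\mu$, and put $\xi_k:=\sum_{i=1}^{n-k}E_{i,i+k}$. The next proof uses the fermionic Fock space of~\cite{Fre82}. For a realization of local Weyl modules by skew Howe duality, see~\cite{CHNT}.

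\begin{thm}\label{thm:Dem}
Evaluation at $\xi_k$ maps $\sC_\mu$ isomorphically onto $U(\g[z])\bv_\mu\subset\cF_{\xi_k}$, and $\sC_\mu\cong\sW^{(k)}_\mu$ as graded modules. In particular, $\gch\sW^{(k)}_\mu=\omega H(\Delta^{\ge k};\mu)$.
\end{thm}

\begin{proof}
For $j\ge i+k$ we have $[\xi_k,E_{i+k,j}]=E_{ij}-E_{i+k,j+k}$, where the last term is omitted if $j+k>n$. By descending induction on $i$, we get $[\xi_k,\operatorname{Lie}B]=\gn(\Delta^{\ge k})$. So the $B$-orbit of $\xi_k$ is dense, and evaluation at $\xi_k$ is injective on $\sC_\mu$.

Next we identify $U(\g[z])\bv_\mu$. Introduce $e_i$ for all $i\in\Z$, with $ze_i:=e_{i-k}$. Their span is free of rank $k$ over $\C[z^{\pm1}]$. Consider the semi-infinite wedge space on the vectors $v_a\otimes e_i$, whose vacuum is the wedge of those with $i\le0$. It is an integrable $\widehat\g$-module of level $k$. Wedging with the vacuum embeds $\cF_{\xi_k}$ into it as a $\g[z]$-module.

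For $a\ne a'$ and $s\in\Z$, the root vector $E_{aa'}\otimes z^s$ sends $v_{a'}\otimes e_i$ to $v_a\otimes e_{i-sk}$. It therefore kills $\bv_\mu$ whenever $\mu'_a-\mu'_{a'}+sk\ge0$. This number is the value of the corresponding coroot on the weight of $\bv_\mu$. Apply a lift of an affine Weyl group element that makes this weight dominant. The resulting vector is killed by all simple root vectors, so it generates an irreducible integrable highest weight module $L$. Hence $\bv_\mu$ is an extremal vector of $L$, and $U(\g[z])\bv_\mu\cong\sW^{(k)}_\mu$. Note also that $\mathrm{Id}\otimes z^s$ kills $\bv_\mu$ for $s>0$.

It remains to show that $\bv_\mu$ generates $\sC_\mu$. At $q=1$, the function $H(\Delta^{\ge1};\mu)$ is the complete symmetric polynomial $h_\mu$. So~\eqref{eqn:gchC} and Theorem~\ref{thm:CL} give
\[
\dim\sC^{\Delta^{\ge1}}_\mu=\prod_i\binom d{\mu_i}=\dim\sW^{(1)}_\mu .
\]
By the preceding paragraphs for $k=1$, the vector $\bv_\mu$ generates $\sC^{\Delta^{\ge1}}_\mu$. It therefore generates the quotient $\sC_\mu$. The resulting isomorphism is graded, since it matches generators of degree zero.
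\end{proof}

We regard $\sW^{(k)}_\mu$ as a submodule of both $\cF_{\xi_k}$ and $L$.

\begin{lem}\label{lem:sub}
The $\g$-stable Demazure modules of $L$ contained in $\sW^{(k)}_\mu$ are the modules $U(\g[z])\bv_\lambda$ with $\lambda\in\Par(n)$, $\lambda_1\le d$, and $\mu\preceq_k\lambda$. If $\lambda-\mu=\sum_it_i(\epsilon_i-\epsilon_{i+k})$, this module corresponds to $\bigl(\prod_i\xi_{i,i+k}^{t_i}\bigr)\sC_\lambda\subset\sC_\mu$, where $\xi_{i,i+k}$ is a matrix entry of $\xi$.
\end{lem}

\begin{proof}
On $\gn(\Delta^{\ge k})$, the function $\xi_{i,i+k}$ is $B$-semi-invariant of weight $\epsilon_{i+k}-\epsilon_i$, and it takes the value $1$ at $\xi_k$. This gives the stated inclusion, and shows that $\bv_\lambda\in\sW^{(k)}_\mu\subset L$. By the proof of Theorem~\ref{thm:Dem}, $\bv_\lambda$ is extremal in the $\widehat\g$-module that it generates, which is $L$.

Conversely, the affine Weyl group permutes the lines spanned by the semi-infinite wedges $\bigwedge_a\bigwedge_{i\le\gamma_a}v_a\otimes e_i$ with $\gamma\in\Z^d$. So an extremal vector of $L$ that lies in $\cF$ and has dominant $\g$-weight is a multiple of some $\bv_\lambda$. Its weight for the diagonal torus of $G$ is $\lambda$. The action of $\g[z]$ on $\cF_{\xi_k}$ changes such weights only by sums of roots $\epsilon_i-\epsilon_{i+k}$. Hence $\bv_\lambda\in\sW^{(k)}_\mu$ implies $\mu\preceq_k\lambda$.
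\end{proof}

\begin{thm}\label{thm:atom}
We have $\gch\sA^{(k)}_\mu=\omega D_\mu$ and $\sA^{(k)}_\mu\cong\sC^{\Psi_{k+1}(\mu)}_\mu$.
\end{thm}

\begin{proof}
Each basis vector in Theorem~\ref{thm:Lit} lies in a unique smallest $\g$-stable Demazure module, namely the $\g$-span of the smallest Demazure module containing it. Group the basis vectors of $\sW^{(k)}_\mu$ accordingly. By Lemma~\ref{lem:sub}, we obtain
\[
\gch\sW^{(k)}_\mu=\sum_{\lambda\in\Par(n),\ \lambda_1\le d,\ \mu\preceq_k\lambda}q^{\hgt(\lambda-\mu)/k}\gch\sA^{(k)}_\lambda .
\]
Theorem~\ref{thm:Dem} and Corollary~\ref{cor:atomic} give the same identity with $\omega D_\lambda$ in place of $\gch\sA^{(k)}_\lambda$. Here we use that $\omega D_\lambda=0$ for $\lambda_1>d$, by Theorem~\ref{thm:APS} and Lemma~\ref{lem:tri}. The first assertion follows by descending induction along $\preceq_k$.

The subspace $\gn(\Psi_{k+1}(\mu))\subset\gn(\Delta^{\ge k})$ is defined by $\xi_{i,i+k}=0$ for $i\in S(\mu)$. By Lemmas~\ref{lem:first} and~\ref{lem:sub}, the surjection $\sC_\mu\to\sC^{\Psi_{k+1}(\mu)}_\mu$ factors through $\sA^{(k)}_\mu$. The characters of the last two modules agree by~\eqref{eqn:gchC} and Theorem~\ref{thm:APS}. Hence the induced map is an isomorphism.
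\end{proof}

\section{Consequences}\label{sec:cons}

For a root ideal $\Psi$, let $\mathbf n(\Psi)$ be the sequence whose $i$-th entry is $1+\#\{j\in[i+1,n]\mid(i,j)\notin\Psi\}$, for $1\le i<n$. Let $\mathrm{Kat}_\Psi(\lambda,\mu)$ be the set of semistandard tableaux of shape $\lambda$ and content $\mu$ that are $\mathbf n(\Psi)$-katabolizable in the sense of~\cite[Definition~2.15]{BMP}. By~\cite[Theorem~2.18]{BMP}, for $\lambda,\mu\in\Par(n)$ we have
\begin{equation}\label{eqn:BMP}
\langle s_\lambda,H(\Psi;\mu)\rangle=\sum_{T\in\mathrm{Kat}_\Psi(\lambda,\mu)}q^{\mathrm{charge}(T)}.
\end{equation}

\begin{cor}\label{cor:kat}
For every $\lambda\in\Par(n)$, we have
\[
s_\lambda=\sum_{\mu\in\Par(n)}\Bigl(\sum_{T\in\mathrm{Kat}_{\Psi_{k+1}(\mu)}(\lambda,\mu)}q^{\mathrm{charge}(T)}\Bigr)\bN^{(k+1)}_\mu .
\]
If $\lambda_1,\mu_1\le d$, the coefficient of $\bN^{(k+1)}_\mu$ is the graded multiplicity in $\sA^{(k)}_\mu$ of the irreducible $\gl_d$-module of highest weight $\lambda'$.
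\end{cor}

\begin{proof}
The coefficient is $\langle s_\lambda,D_\mu\rangle$. Apply Theorem~\ref{thm:APS}, formula~\eqref{eqn:BMP}, and Theorem~\ref{thm:atom}.
\end{proof}

The pre-canonical basis itself computes multiplicities in Demazure flags.

\begin{cor}
Let $M$ be a graded $\gl_d[z]$-module with a finite filtration by grading shifts of modules $\sW^{(k)}_\nu$, where $\nu\in\Par(n)$ and $\nu_1\le d$. Let $m_\nu(q)$ be the graded multiplicity of $\sW^{(k)}_\nu$, and write $\gch M=\omega f$. For every $\lambda\in\Par(n)$ with $\lambda_1\le d$, we have
\[
\sum_{\nu\in\Par(n),\ \nu\preceq_k\lambda}q^{\hgt(\lambda-\nu)/k}\,m_\nu(q)=\langle\bN^{(k+1)}_\lambda,f\rangle .
\]
These equations determine the $m_\nu(q)$ by M\"obius inversion along $\preceq_k$.
\end{cor}

\begin{proof}
By Theorem~\ref{thm:Dem}, the difference $f-\sum_\nu m_\nu(q)H(\Delta^{\ge k};\nu)$ involves only $s_\kappa$ with $\kappa_1>d$. It is orthogonal to $\bN^{(k+1)}_\lambda$ by Lemma~\ref{lem:tri}. Now use Theorem~\ref{thm:pair}.
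\end{proof}

{\footnotesize
\begin{thebibliography}{99}
\bibitem{APS} D.~Arias, D.~Plaza, and Y.~Sagurie. Dual pre-canonical bases and Catalan symmetric functions. arXiv:2612.10005.
\bibitem{BMP} J.~Blasiak, J.~Morse, and A.~Pun. Demazure crystals and the Schur positivity of Catalan functions. \emph{Invent. Math.}, 236:483--547, 2024.
\bibitem{BMPS} J.~Blasiak, J.~Morse, A.~Pun, and D.~Summers. Catalan functions and $k$-Schur positivity. \emph{J. Amer. Math. Soc.}, 32:921--963, 2019.
\bibitem{CL06} V.~Chari and S.~Loktev. Weyl, Demazure and fusion modules for the current algebra of $\mathfrak{sl}_{r+1}$. \emph{Adv. Math.}, 207:928--960, 2006.
\bibitem{CHNT} F.~Chen, X.~Huang, S.~Niu, and S.~Tan. Local Weyl modules and skew Howe duality. arXiv:2606.05831.
\bibitem{Che10} L.-C.~Chen. \emph{Skew-linked partitions and a representation-theoretic model for $k$-Schur functions}. Ph.D. thesis, University of California, Berkeley, 2010.
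\bibitem{Fre82} I.~B.~Frenkel. Representations of affine Lie algebras, Hecke modular forms and Korteweg--de Vries type equations. In \emph{Lie algebras and related topics}, Lecture Notes in Math. 933, pages 71--110. Springer, 1982.
\bibitem{Kat23} S.~Kato. A geometric realization of Catalan functions. arXiv:2301.00862.
\bibitem{Kat25} S.~Kato. Categorification of $k$-Schur functions and refined Macdonald positivity. arXiv:2505.23202.
\bibitem{Las91} A.~Lascoux. Cyclic permutations on words, tableaux and harmonic polynomials. In \emph{Proceedings of the Hyderabad Conference on Algebraic Groups}, pages 323--347. Manoj Prakashan, 1991.
\bibitem{LL21} C.~Lecouvey and C.~Lenart. Atomic decomposition of characters and crystals. \emph{Adv. Math.}, 376, 2021.
\bibitem{LPP22} N.~Libedinsky, L.~Patimo, and D.~Plaza. Pre-canonical bases on affine Hecke algebras. \emph{Adv. Math.}, 399, 2022.
\bibitem{Lit98} P.~Littelmann. Contracting modules and standard monomial theory for symmetrizable Kac--Moody algebras. \emph{J. Amer. Math. Soc.}, 11:551--567, 1998.
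\bibitem{Pan10} D.~I.~Panyushev. Generalised Kostka--Foulkes polynomials and cohomology of line bundles on homogeneous vector bundles. \emph{Selecta Math. (N.S.)}, 16:315--342, 2010.
\bibitem{PS26} D.~Plaza and Y.~Sagurie. Positivity of pre-canonical bases for spherical Hecke algebras. arXiv:2608.07703.
\bibitem{San00} Y.~B.~Sanderson. On the connection between Macdonald polynomials and Demazure characters. \emph{J. Algebraic Combin.}, 11:269--275, 2000.
\bibitem{Shi01} M.~Shimozono. Multi-atoms and monotonicity of generalized Kostka polynomials. \emph{European J. Combin.}, 22:395--414, 2001.
\bibitem{Shi02} M.~Shimozono. Affine type A crystal structure on tensor products of rectangles, Demazure characters, and nilpotent varieties. \emph{J. Algebraic Combin.}, 15:151--187, 2002.
\bibitem{vdK89} W.~van der Kallen. Longest weight vectors and excellent filtrations. \emph{Math. Z.}, 201:19--31, 1989.
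\end{thebibliography}}
\end{document}
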